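\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thrm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak S}
\newcommand{\tr}{\mathbin{\triangleright}}

\begin{document}

\title[Surfaces and parametrized symmetric groups]{Punctured surfaces, dual graphs,\\ and parametrized symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In~\cite{FeSTu}, Felikson, Shapiro and Tumarkin attached a quotient of a Coxeter group to each loop-free triangulation of a marked surface. By a detailed study of flips, they proved that this group depends only on the surface, provided there are at least four punctures and boundary components in total. We give a short self-contained proof by computing the group: if there are $N\ge 5$ triangles, it is Sinchuk's symmetric group of degree $N$ parametrized by an orbifold fundamental group of the surface. The argument also applies to closed surfaces of positive genus with three punctures, where the method of flips is not available.
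\end{abstract}

\maketitle
{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}
\label{intro}

Barot and Marsh~\cite{BM} discovered that a simply-laced finite Weyl group can be read off any quiver in the mutation class of its Dynkin diagram: one takes the Coxeter group of the underlying graph and adds a relation for each chordless oriented cycle. Felikson and Tumarkin~\cite{FeTu} carried this over to affine types and to unpunctured surfaces.

In~\cite{FeSTu}, Felikson, Shapiro and Tumarkin used the same recipe to define a group $G(Q)$ for the quiver $Q$ of a loop-free triangulation of a marked surface, now with punctures allowed. Calling punctures and boundary components {\em features}, they proved that $G(Q)$ is independent of the triangulation if there are at least four features. Their proof has two parts. The first is a case analysis, based on~\cite{BM,FeTu} and on the structure of mutation-finite quivers, showing that a flip between loop-free triangulations preserves the group. The second, which takes up most of their paper, connects any two combinatorial types of loop-free triangulations by such flips.

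For surfaces with non-empty boundary there is another route, through braid groups. It is explained in~\cite[Section 6.5]{FeSTu} that invariance follows in this case from Qiu's presentation of the mixed twist group~\cite{Q}. More recently, Qiu and Zhou~\cite{QZ2} identified the cluster braid group of a bordered punctured surface with a braid twist group. Using presentations due to Berenstein, Huang and Retakh~\cite{BHR}, they observed that $G(Q)$ is the quotient of this group by the squares of the generators.

\medskip

Our purpose is to give a short elementary proof of the theorem of~\cite{FeSTu}, treating closed and bordered surfaces together.

\begin{thrm}[Theorem~\ref{main}]
Let $Q$ and $Q'$ be the quivers of two loop-free triangulations of a marked surface $S$ with at least $4$ features. Then $G(Q)\cong G(Q')$.
\end{thrm}

Instead of comparing triangulations, we compute the group. Let $N$ be the number of triangles, and let $\Gamma$ be the fundamental group of the orbifold obtained from $S$ by turning the punctures into cone points of order $2$. Both depend on $S$ only. We show that for $N\ge5$ the group $G(Q)$ is the {\em parametrized symmetric group} $\Sym_N(\Gamma)$ of Sinchuk~\cite{Sin}, generated by transpositions labelled by elements of $\Gamma$ (Proposition~\ref{iso}). The only surface with at least four features and $N<5$ is the sphere with four punctures, for which one change of generators suffices.

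The main point is that the labels can be found inside $G(Q)$. A spanning tree of the dual graph gives an action of the symmetric group on $G(Q)$ by conjugation, and each generator spreads out to a family of involutions $(x_{ij})$. Suitable families of this kind form a group under the product $(xy)_{ik}=x_{ij}y_{jk}x_{ij}$. The cycle relation at a puncture then says that the loop around the puncture has trivial square in this group. The only outside facts we need are Euler's formula, the Coxeter presentation of the symmetric group, and the description of the fundamental group of a graph.

The closest earlier work is that of Rowen, Teicher and Vishne~\cite{RTV}. For a simple graph, they studied the group generated by the edges subject to Coxeter and ``fork'' relations, and embedded it in a wreath product of a free group with a symmetric group, the graph $K_4$ being an exception. We borrow from them the use of a spanning tree and of a spare fifth index; a version of their groups with double edges appears in~\cite{AST}. Viewing generators as edges of the dual graph is standard for braid twist groups~\cite{QZ1}, and cone points of order $2$ were used in type $D$ by Allcock~\cite{All}. Our product of families imitates the classical way of recovering a ring from the Steinberg commutator relations. No result of these papers, or of~\cite{FeSTu,Sin}, is assumed in the proof of the Main Theorem.

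\medskip

Section~\ref{prelim} describes the quiver in terms of the dual graph. In Section~\ref{groups} we define the two groups and reduce the Main Theorem to Proposition~\ref{iso} and the case of the four-punctured sphere, which are settled in Sections~\ref{five} and~\ref{sphere} respectively. Some consequences are collected in Section~\ref{further}.

\section{Triangulated surfaces and dual graphs}
\label{prelim}

This section fixes the terminology, which follows~\cite{FST,FeSTu}, and lists the chordless oriented cycles in the quiver of a loop-free triangulation.

\subsection{Triangulations and quivers}

A {\em marked surface} $S$ is a compact connected oriented surface with a finite non-empty set of marked points meeting every boundary component. Interior marked points are {\em punctures}. We consider ideal triangulations, whose vertices are the marked points. A side of a triangle is either a boundary segment or an {\em arc}. A triangulation is {\em loop-free} if every arc has two distinct endpoints and no triangle is self-folded. Boundary segments are allowed to be loops.

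If $S$ has genus $g$, $\beta$ boundary components, $p$ punctures and $\mu$ boundary marked points, then by Euler's formula every triangulation has
\begin{equation}
\label{count}
N=4g+2(\beta+p)+\mu-4
\end{equation}
triangles.

The vertices of the {\em quiver} $Q$ of a loop-free triangulation $T$ are the arcs. Each corner of a triangle at which an arc $e$ is followed counterclockwise by an arc $f$ contributes an arrow $e\to f$, and pairs of opposite arrows are then cancelled. A cycle of $Q$ is {\em chordless} if $Q$ has no other arrows between its vertices.

\subsection{The dual graph}

The {\em dual graph} $X$ of $T$ has the triangles $1,\dots,N$ as vertices and the arcs as edges. It is connected, has no loops, and has all valences at most $3$. It embeds in $S\setminus\{\text{punctures}\}$ as a deformation retract. Two edges of $X$ are {\em disjoint} if they have no common vertex in $X$.

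No triangle has two corners at the same puncture, since the side between them would be an arc and a loop. So going once around a puncture we trace a cycle of $X$ of length at least $2$ with no repeated vertices. We call it a {\em puncture cycle}.

\begin{lemma}
\label{cycles}
Let $T$ be loop-free, with $N\ge4$.
\begin{itemize}
\item[(a)] Two arcs are joined in $Q$ if and only if they have exactly one common vertex in $X$, and then they are joined by a single arrow.
\item[(b)] Every double edge $\{e,e'\}$ of $X$ is a puncture cycle. If there are further edges $f,f'$ at its two ends, then $f$ and $f'$ are disjoint.
\item[(c)] Up to direction, the chordless oriented cycles of $Q$ are precisely
\begin{itemize}
\item[$\bullet$] the {\em forks}, i.e.\ triples of edges joining one vertex of $X$ to three distinct vertices;
\item[$\bullet$] the {\em digon cycles} $(e,f,e',f')$, with the edges as in {\rm(b)};
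\item[$\bullet$] the puncture cycles of length at least $3$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
Let two triangles share arcs $e,e'$. Their third sides $f,f'$ are distinct since $N>2$. If the two arrows between $e$ and $e'$ had the same direction, the triangles would form an annulus bounded by the loops $f,f'$. These would be boundary segments, forcing $N=2$. So the arrows cancel, the triangles form a digon around a puncture of valence $2$, and $f,f'$ have the same endpoints on $S$. If a triangle had both $f$ and $f'$ as sides, its third side would be a loop, forcing $N=3$. This proves (a) and (b).

The cycles listed in (c) are oriented by the definition of $Q$, and chordless by (a) and (b). Conversely, let $C$ be a chordless oriented cycle. If consecutive arrows $e\to f\to h$ come from different triangles, then their corners lie at the same end of $f$. If this happens all along $C$, then $C$ closes up around one marked point and is a puncture cycle.

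Otherwise, some consecutive arrows $e\to f\to h$ of $C$ come from one triangle. If the third arrow $h\to e$ of this triangle is not cancelled, then $C$ is a fork. If it is cancelled, then $\{e,h\}$ is a double edge. The only arrow that can leave $h$ then goes to the third side $f'$ of the other triangle of the digon, and $f'\to e$ is an arrow. Hence $C$ is a digon cycle.
\end{proof}

\section{Groups from quivers and from surfaces}
\label{groups}

We write $u\tr v=uvu^{-1}$ and bracket from the right, so that $u\tr v\tr w=u\tr(v\tr w)$. Two elements with $u^2=v^2=1$ are said to {\em braid} if $(uv)^3=1$, that is, if $u\tr v=v\tr u$.

\subsection{Construction}

Let $Q$ be the quiver of a loop-free triangulation with $N\ge4$.

\begin{definition}[\cite{BM,FeSTu}]
The group $G(Q)$ has a generator $s_e$ for every arc $e$, and the following relations:
\begin{itemize}
\item[(R1)] $s_e^2=1$;
\item[(R2)] $s_e$ and $s_f$ braid if $e,f$ are joined in $Q$, and commute otherwise;
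\item[(R3)] $s_{e_1}$ commutes with $s_{e_2}\tr\dots\tr s_{e_d}$ whenever $e_1\to\dots\to e_d\to e_1$ is a chordless oriented cycle.
\end{itemize}
\end{definition}

In view of (R1), relation (R3) is the relation $(s_{e_1}s_{e_2}\cdots s_{e_d}\cdots s_{e_2})^2=1$ of~\cite{FeSTu}.

\begin{remark}
\label{symmetry}
As is well known, the cycle in (R3) may be read from any vertex and in either direction. Indeed, put $r_i=s_{e_i}$ and $w=r_2\tr\dots\tr r_{d-1}$. By (R2) we have $r_2\tr\dots\tr r_d=r_d\tr w$. Iterating gives $r_2\tr\dots\tr r_d=r_d\tr\dots\tr r_2$, which reverses the direction. Conjugation by $r_1r_d$ takes the pair $(r_1,\,r_d\tr w)$ to $(r_d,\,r_1\tr w)$, which shifts the starting vertex. We use this freedom without further mention.
\end{remark}

From now on, indices $i,j,k,l,m\in\{1,\dots,N\}$ occurring in the same relation are understood to be distinct.

\begin{definition}[{\cite[Section 2.2]{Sin}}]
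For a group $A$, the {\em parametrized symmetric group} $\Sym_N(A)$ has generators $t_{ij}(a)$, where $a\in A$, and the following relations:
\begin{itemize}
\item[(P1)] $t_{ij}(a)^2=1$ and $t_{ij}(a)=t_{ji}(a^{-1})$;
\item[(P2)] $t_{ij}(a)\tr t_{jk}(b)=t_{ik}(ab)$;
\item[(P3)] $t_{ij}(a)$ commutes with $t_{kl}(b)$.
\end{itemize}
\end{definition}

Given (P1), relation (P2) can also be written as $t_{jk}(b)\tr t_{ij}(a)=t_{ik}(ab)$. In particular, $t_{ij}(a)$ and $t_{jk}(b)$ braid. Conjugating the equality $t_{ji}(b)=t_{jk}(b)\tr t_{ki}(1)$ by $t_{ij}(a)$, we get
\begin{equation}
\label{aba}
t_{ij}(a)\tr t_{ji}(b)=t_{ik}(ab)\tr t_{kj}(a)=t_{ij}(aba).
\end{equation}

\subsection{Invariance}

Denote by $\Gamma$ the quotient of $\pi_1(S\setminus\{\text{punctures}\})$ by the normal closure of the squares of small loops around the punctures.

\begin{prop}
\label{iso}
If $Q$ is the quiver of a loop-free triangulation of $S$ with $N\ge5$ triangles, then $G(Q)\cong\Sym_N(\Gamma)$.
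\end{prop}

The proposition is proved in Section~\ref{five}. Together with the short computation in Section~\ref{sphere}, it yields the Main Theorem.

\begin{theorem}
\label{main}
If $S$ has at least $4$ features, then the groups $G(Q)$ of all loop-free triangulations of $S$ are isomorphic.
\end{theorem}

\begin{proof}
The number $N$ and the group $\Gamma$ depend on $S$ only, so for $N\ge5$ Proposition~\ref{iso} applies. By~\eqref{count}, the inequalities $\beta+p\ge4$ and $N\le4$ force $g=\mu=\beta=0$ and $p=4$. This case is Lemma~\ref{four}.
\end{proof}

\section{Surfaces with at least five triangles}
\label{five}

Throughout this section $N\ge5$ and $G=G(Q)$. In Section~\ref{onto} we define a surjection $G\to\Sym_N(\Gamma)$. To invert it, we let the symmetric group $\Sym_N$ act on $G$ (Section~\ref{tree}), construct a group of labels (Section~\ref{labels}), and map $\Gamma$ to this group (Section~\ref{end}).

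Distinct double edges of $X$ have no common vertex, so we can fix a spanning tree $Y\subset X$ containing one edge from each of them. Write $\bar e$ for the reverse of an oriented edge $e$. Since $\pi_1(S\setminus\{\text{punctures}\})\cong\pi_1(X)$, the group $\Gamma$ is generated by the oriented edges of $X$, with defining relations
\begin{equation}
\label{gamma}
e\bar e=1,\qquad e=1\ \text{ for } e\in Y,\qquad (e_1\cdots e_d)^2=1,
\end{equation}
where $e_1\dots e_d$ runs over the puncture cycles.

\subsection{A surjection onto $\Sym_N(\Gamma)$}
\label{onto}

For an edge $e$ oriented from $i$ to $j$, put $t_e=t_{ij}(e)\in\Sym_N(\Gamma)$. By (P1), this element does not depend on the orientation. If $e_1\dots e_r$ is a path from $i$ to $j$ with no repeated vertices, then (P2) gives
\begin{equation}
\label{path}
t_{e_1}\tr\dots\tr t_{e_r}=t_{ij}(e_1\cdots e_r).
\end{equation}

\begin{lemma}
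\label{phi}
The assignment $s_e\mapsto t_e$ defines a surjective homomorphism $\varphi\colon G\to\Sym_N(\Gamma)$.
\end{lemma}

\begin{proof}
We check the relations using Lemma~\ref{cycles}. Relations (R1) and (R2) follow from (P1)--(P3), except for the commutation at a double edge. For a fork or a digon cycle $(e_1,\dots,e_d)$, the edges $e_2,\dots,e_d$ form a path with no repeated vertices whose ends do not lie on $e_1$. So (R3) follows from~\eqref{path} and (P3).

Now let $e_1\dots e_d$ be a puncture cycle; the case $d=2$ takes care of double edges. Put $a=e_1$ and $b=e_2\cdots e_d$. By~\eqref{path}, we need $t_{ij}(a)$ to commute with $t_{ji}(b)$. This follows from~\eqref{aba} and (P1), since $aba=b^{-1}$ in $\Gamma$.

Applying~\eqref{path} to paths in $Y$, we see that the image of $\varphi$ contains all $t_{ij}(1)$. By (P2), conjugation by these elements allows us to change either index of any $t_{ij}(a)$. Hence the set of $a\in\Gamma$ for which all $t_{ij}(a)$ lie in the image contains every oriented edge. By (P2) this set is closed under products, so it is all of $\Gamma$.
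\end{proof}

\subsection{The action of the symmetric group}
\label{tree}

The first assertion of the next lemma goes back to Sergiescu~\cite{Ser}, see also~\cite[Section 2]{RTV}.

\begin{lemma}
\label{sym}
There is a homomorphism $\Sym_N\to G$ taking $(ij)$ to $s_e$ for every edge $e$ of $Y$ with ends $i,j$. For any edge $e$ of $X$, the generator $s_e$ commutes with the image of every permutation fixing both ends of $e$.
\end{lemma}

\begin{proof}
Call a subtree $Z\subset Y$ {\em good} if the assignment $(ij)\mapsto s_e$ on its edges extends to a homomorphism $\rho$ from the symmetric group on its vertices to $G$. We claim that if $Z$ is good and $e\notin Z$ is an edge of $X$ with ends $i,j$, then $s_e$ commutes with $\rho(\sigma)$ for every permutation $\sigma$ of the vertices of $Z$ other than $i,j$.

As $Z$ is connected, the group of such permutations is generated by those transpositions $(kl)$ for which all interior vertices of the path from $k$ to $l$ in $Z$ belong to $\{i,j\}$. This path $f_1\dots f_r$ has length $r\le3$, and $\rho((kl))=s_{f_1}\tr\dots\tr s_{f_r}$. If $r=1$, then $e$ and $f_1$ are disjoint. If $r=2$, then $(e,f_1,f_2)$ is a fork. If $r=3$, then $(e,f_1,f_2,f_3)$ is a digon cycle. In each case the required commutation is a defining relation of $G$, and the claim follows.

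A single edge is good. Let $Z$ be good, with $n\ge2$ vertices, and let $e\in Y$ join $Z$ to a new vertex. Number the vertices of $Z$ as $v_1,\dots,v_n$ so that $v_n$ lies on $e$ and is adjacent to $v_{n-1}$ in $Z$. Then $s_e$ braids with $\rho((v_{n-1}v_n))$ by (R2), and commutes with $\rho((v_qv_{q+1}))$ for $q\le n-2$ by the claim. By the Coxeter presentation of $\Sym_{n+1}$, the tree $Z\cup e$ is good. Thus $Y$ is good. The second assertion is clear for $e\in Y$, and is the claim for $e\notin Y$.
\end{proof}

We denote a permutation and its image in $G$ by the same symbol. For an oriented edge $e$ and any $i\ne j$, put
$$e_{ij}=\sigma\tr s_e,$$
where $\sigma\in\Sym_N$ takes the initial vertex of $e$ to $i$ and the terminal one to $j$. By Lemma~\ref{sym}, the choice of $\sigma$ does not matter. We have $\sigma\tr e_{ij}=e_{\sigma(i)\sigma(j)}$ for all $\sigma$, and $\bar e_{ij}=e_{ji}$. If $e\in Y$, then $e_{ij}=(ij)$.

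\begin{lemma}
\label{edges}
For any oriented edges $e,f$ of $X$,
\begin{itemize}
\item[(a)] $e_{ij}$ braids with $(ik)$ and with $(jk)$;
\item[(b)] $e_{ij}$ commutes with $f_{kl}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since we can conjugate by $\Sym_N$, it suffices to check each relation for one choice of distinct indices, and the orientations of $e$ and $f$ are immaterial. Both statements are clear if $e\in Y$, and (b) is symmetric in $e$ and $f$. So let $e,f\notin Y$, and let $e$ go from $i$ to $j$, so that $e_{ij}=s_e$.

(a) If $Y$ has an edge from $i$ to some $k\ne j$, then $s_e$ braids with $(ik)$ by (R2); the same holds with $i$ and $j$ interchanged. At least one of $i,j$ has such an edge. If the other does not, then $Y$ contains an edge parallel to $e$. In that case $(ij)$ commutes with $s_e$ by (R2), and conjugation by $(ij)$ turns one braid relation into the other.

(b) For disjoint edges this is (R2). For $f=e$, conjugate the commuting pair $(jk),(il)$ by $e_{ij}$; by (a), the result is the pair $e_{ik},e_{lj}$.

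By the choice of $Y$, the remaining case is that $e$ and $f$ have exactly one common vertex. Say $f$ goes from $j$ to $k$. Since $Y$ is spanning, there is a third edge $h$ at $j$, and $h\in Y$. If $h$ leads to a vertex $l\ne i,k$, then by the fork relation $e_{ij}$ commutes with $(jl)\tr f_{jk}=f_{lk}$. Otherwise we may assume, by symmetry, that $h$ is parallel to $e$. As $Y$ is connected, it contains a third edge at $i$. This edge leads to a vertex $m\ne j,k$ by Lemma~\ref{cycles}(b). By the digon relation, $e_{ij}$ commutes with $(mi)\tr(ij)\tr f_{jk}=f_{mk}$.
\end{proof}

\subsection{The group of labels}
\label{labels}

Let $G_{ij}=G_{ji}$ be the subgroup of $G$ generated by the elements $e_{ij}$ for all oriented edges $e$, and let $G_{ijk}=\langle G_{ij},G_{jk},G_{ik}\rangle$. By Lemma~\ref{edges}(b), the subgroups $G_{ij}$ and $G_{kl}$ commute elementwise.

\begin{definition}
A {\em label} is a family $x=(x_{ij})_{i\ne j}$ of elements of $G$ such that, for all distinct $i,j,k$,
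\begin{itemize}
\item[(L1)] $\sigma\tr x_{ij}=x_{\sigma(i)\sigma(j)}$ for every $\sigma\in\Sym_N$;
\item[(L2)] $x_{ij}^2=1$, and $x_{ij}$ braids with $(ik)$ and with $(jk)$;
\item[(L3)] $x_{ij}\in G_{ijk}$.
\end{itemize}
\end{definition}

By Lemma~\ref{edges}(a), every oriented edge $e$ gives a label $(e_{ij})$. A label is determined by any one of its entries, and (L1), (L2) imply
\begin{equation}
\label{move}
x_{ij}\tr(jk)=x_{ik},\qquad x_{ij}\tr(ik)=x_{kj}.
\end{equation}
Part (a) of the next lemma is the only place where we need $N\ge5$ rather than $N\ge4$.

\begin{lemma}
\label{two}
For any labels $x,y$,
\begin{itemize}
\item[(a)] $x_{ij}$ commutes with $y_{kl}$;
\item[(b)] $x_{ij}$ braids with $y_{jk}$;
\item[(c)] $x_{ij}\tr y_{jk}=x_{il}\tr y_{lk}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a fifth index $m$. The element $x_{ij}$ lies in $G_{ijm}$, so it centralizes $G_{kl}$. Permuting $k,l,m$, we see that it also centralizes $G_{km}$ and $G_{lm}$. Hence it centralizes $G_{klm}$, which contains $y_{kl}$.

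(b) The elements $(lj)$ and $y_{jk}$ braid. By~\eqref{move} and (a), conjugation by $x_{il}$ takes them to $x_{ij}$ and $y_{jk}$.

(c) By (a), the element $x_{il}=x_{ij}\tr(jl)$ commutes with $y_{jk}$. Conjugating by $x_{ij}$, we find that $(jl)$ commutes with $x_{ij}\tr y_{jk}$. By (L1), this is the required equality.
\end{proof}

\begin{lemma}
\label{group}
The labels form a group $L$ under the product
$$(xy)_{ik}=x_{ij}\tr y_{jk},$$
and the assignment $t_{ij}(x)\mapsto x_{ij}$ defines a homomorphism $\Sym_N(L)\to G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{two}(c), any $j\ne i,k$ may be used to compute $(xy)_{ik}$. Hence $xy$ satisfies (L1), and $(xy)_{ik}\in G_{ijk}$ for every such $j$, which is (L3). To check (L2), note that $(xy)_{ik}=y_{jk}\tr x_{ij}$ by Lemma~\ref{two}(b). Conjugating the braiding pair $y_{jk},(kl)$ by $x_{ij}$, and the braiding pair $x_{ij},(il)$ by $y_{jk}$, we see that $(xy)_{ik}$ has trivial square and braids with $(kl)$ and $(il)$. So $xy$ is a label.

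The product is associative because $x_{ij}$ commutes with $z_{kl}$:
$$((xy)z)_{il}=(x_{ij}y_{jk}x_{ij})\tr z_{kl}=x_{ij}\tr y_{jk}\tr z_{kl}=(x(yz))_{il}.$$
By the first equality in~\eqref{move}, the label $1_{ij}=(ij)$, which comes from any edge of $Y$, is a right identity. By the second, $x_{ij}\tr x_{kj}=(ik)$, so the label $(x^{-1})_{ij}=x_{ji}$ is a right inverse of $x$. Thus $L$ is a group. The elements $x_{ij}$ satisfy (P1) by (L2) and the formula for the inverse, (P2) by the definition of the product, and (P3) by Lemma~\ref{two}(a).
\end{proof}

\subsection{Proof of Proposition~\ref{iso}}
\label{end}

We check that the labels of the oriented edges satisfy the relations~\eqref{gamma}. The first two hold because $\bar e_{ij}=e_{ji}$, and $e_{ij}=(ij)$ for $e\in Y$.

Let $e_1\dots e_d$ be a puncture cycle, with $e_1$ going from $i$ to $j$. Let $x$ be the label of $e_1$, and let $y$ be the product of the labels of $e_2,\dots,e_d$. The path $e_2\dots e_d$ has no repeated vertices, so
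$$x_{ij}=s_{e_1},\qquad y_{ji}=s_{e_2}\tr\dots\tr s_{e_d}.$$
These two elements commute, by (R3) if $d\ge3$ and by (R2) if $d=2$. Therefore~\eqref{aba} and Lemma~\ref{group} give
$$(xyx)_{ij}=x_{ij}\tr y_{ji}=y_{ji}=(y^{-1})_{ij}.$$
Since a label is determined by one entry, $(xy)^2=1$ in $L$, as required.

We obtain a homomorphism $\Gamma\to L$, and with it a homomorphism
$$\psi\colon\Sym_N(\Gamma)\to\Sym_N(L)\to G.$$
For an edge $e$ from $i$ to $j$ we have $\psi(\varphi(s_e))=e_{ij}=s_e$. So the surjection $\varphi$ of Lemma~\ref{phi} is also injective. \qed

\section{The sphere with four punctures}
\label{sphere}

For the one remaining surface we apply the change of generators of Barot and Marsh~\cite{BM} once.

\begin{lemma}
\label{four}
All loop-free triangulations of the sphere with four punctures give isomorphic groups.
\end{lemma}

\begin{proof}
There are six arcs, so the valences of the punctures add up to $12$, and each is at least $2$. If some puncture has valence $2$, its two triangles form a digon. The complement is another once-punctured digon, and both remaining arcs must end at its puncture. Otherwise all valences equal $3$. The three neighbors of each puncture are then distinct, as there are no loops, and the triangulation is the tetrahedron. The quivers of these two triangulations are
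\begin{align*}
Q\colon\quad&\{a_1,a_2\}\to\{c_1\}\to\{b_1,b_2\}\to\{c_2\}\to\{a_1,a_2\},\\
Q'\colon\quad&\{a_1,a_2\}\to\{b_1,b_2\}\to\{c_1,c_2\}\to\{a_1,a_2\},
\end{align*}
with one arrow from each vertex of a set to each vertex of the next.

Name the generators after the vertices, and let $a$ range over $a_1,a_2$ and $b$ over $b_1,b_2$. The two presentations share the following relations: the generators have trivial squares, $[a_1,a_2]=[b_1,b_2]=[c_1,c_2]=1$, and $c_1,c_2$ braid with every $a$ and every $b$. The remaining relations can be written as
\begin{align*}
G(Q)\colon\quad&[a,\,b]=1,&&[c_1\tr a,\,c_2\tr b]=1;\\
G(Q')\colon\quad&[c_1\tr a,\,b]=1,&&[a,\,c_2\tr b]=1,\qquad (ab)^3=1.
\end{align*}
The relation $(ab)^3=1$ is redundant, because conjugation by $c_1\tr a$ takes the braiding pair $c_1,b$ to $a,b$. Once it is dropped, the involutive substitution $a\mapsto c_1\tr a$, fixing the other four generators, preserves the shared relations and interchanges the two lines.
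\end{proof}

\section{Further consequences and remarks}
\label{further}

\subsection{Surfaces with three features}

Proposition~\ref{iso} makes no assumption on the number of features. If there are three, then $N=4g+2+\mu$ by~\eqref{count}, and we obtain the following.

\begin{cor}
Let $S$ have three features, and suppose that $g\ge1$ or $\mu\ge3$. Then the groups $G(Q)$ of all loop-free triangulations of $S$ are isomorphic.
\end{cor}

For closed surfaces this confirms an expectation stated in~\cite[Section 6.4]{FeSTu}, where the case of genus $2$ was checked. On a closed surface with three punctures every flip of a loop-free triangulation creates a loop, so the method of~\cite{FeSTu} does not apply.

\subsection{Boundary marked points}

Neither $N$ nor $\Gamma$ changes when the boundary marked points are redistributed among the boundary components. This recovers~\cite[Theorem 6.3]{FeSTu} for surfaces. Moreover, if $\beta>0$, then $\Gamma$ is the free product of a free group of rank $2g+\beta-1$ and $p$ groups of order $2$. So for bordered surfaces with $N\ge5$ the group $G(Q)$ is determined by the three numbers $2g+\beta$, $p$ and $\mu$.

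\subsection{Relation to wreath products}

Sinchuk proved in~\cite[Theorem 1]{Sin} that for every group $A$ and every $N\ge3$ there is a homomorphism $\Sym_N(A)\to A\wr\Sym_N$ with central kernel $H_2(A,\mathbb Z)$, normal image, and cokernel $H_1(A,\mathbb Z)$. Combined with Proposition~\ref{iso}, this gives for $N\ge5$ an exact sequence
$$1\to H_2(\Gamma,\mathbb Z)\to G(Q)\to\Gamma\wr\Sym_N\to H_1(\Gamma,\mathbb Z)\to1.$$
For a bordered surface $\Gamma$ is a free product of cyclic groups, so $H_2(\Gamma,\mathbb Z)=0$ and $G(Q)$ is a normal subgroup of the wreath product. For the disc, the once-punctured disc, the annulus and the twice-punctured disc, $\Gamma$ is trivial, $\mathbb Z/2$, $\mathbb Z$ and $\mathbb Z/2*\mathbb Z/2$ respectively. These cases give the familiar models of the Weyl groups of types $A_{N-1}$, $D_N$, $\widetilde A_{N-1}$ and $\widetilde D_N$, in agreement with~\cite{BM,FeTu}.

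\end{document}
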